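\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cT{\mathcal T}
\newcommand\cA{\mathcal A}
\newcommand\bbZ{\mathbb Z}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\gf[1]{\langle #1\rangle}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\title[A short proof of the log-normal law for subtrees]
{A short proof of the log-normal law for subtrees of conditioned
Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai and Janson showed that the number of subtrees of a conditioned
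Galton--Watson tree is asymptotically log-normal, with a non-degenerate
limit. We prove this directly from the cycle lemma, the local limit theorem
and the martingale central limit theorem, without any general result on
additive functionals.
\end{abstract}

\maketitle

Section~\ref{Sdef} fixes notation and lists the classical facts that we use.
The results are stated and compared with earlier work in
Section~\ref{Smain}, and the main theorem is proved in Section~\ref{Spf}.
Section~\ref{Smom}, which is independent of that proof, treats the
accompanying moment asymptotics.

\section{Definitions}\label{Sdef}

\subsection{Subtrees}
Trees are finite, rooted and ordered, and $|T|$ is the number of nodes of
$T$. A node $v$ and its descendants form the \emph{fringe subtree} $T_v$.
The fringe subtrees at the children of the root are the \emph{branches}.

A \emph{subtree} is any non-empty connected set of nodes. Let $S(T)$ count
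all subtrees of $T$, and let $R(T)$ count those containing the root. If the
branches are $T_1,\dots,T_D$, then
\begin{equation}\label{rec}
R(T)=\prod_{i=1}^D\bigl(1+R(T_i)\bigr),\qquad
S(T)=R(T)+\sum_{i=1}^D S(T_i).
\end{equation}
Induction on $|T|$ gives
\begin{equation}\label{RS}
|T|\le R(T)\le S(T)\le |T|\,R(T).
\end{equation}

\subsection{Conditioned Galton--Watson trees}
Throughout, $\xi$ is a non-negative integer-valued random variable with
$\E\xi=1$ and $0<s^2:=\Var\xi<\infty$. In particular $\P(\xi=0)>0$. Let
$\cT$ be the Galton--Watson tree with offspring distribution $\xi$, and let
$\cT_n$ be $\cT$ conditioned on $|\cT|=n$. We write $d$ for the greatest
common divisor of the support of $\xi$. Whenever we condition, $n$ is large
and $n\equiv1\pmod d$, so that $\cT_n$ exists.

Let $\xi_i$, $i\in\bbZ$, be independent copies of $\xi$, and put
\[
X_i:=(\xi_i,\xi_{i+1},\dots),\qquad Z_n:=\xi_1+\dots+\xi_n .
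\]
We write $\P_n$ and $\E_n$ for probability and expectation conditioned on
$Z_n=n-1$.

\subsection{Words and codes}
A \emph{word} is a finite sequence of non-negative integers. Concatenation
is written $uw$, and $w^k$ is $w$ repeated $k$ times. The \emph{code} of a
tree is the word listing its out-degrees in depth-first order. The following
facts are standard; see \cite[Section 15]{Jsurvey}.

A word $x_1\cdots x_n$ is a code if and only if $n$ is the least $k$ with
$x_1+\dots+x_k=k-1$. Thus a sequence begins with at most one code. Within the
code of $T$, the code beginning at the letter of a node $v$ is that of $T_v$.
The sequence $X_1$ almost surely begins with a code, whose tree is
distributed as $\cT$.

The \emph{cycle lemma} says that a word of length $n$ and sum $n-1$ has
exactly one cyclic shift that is a code. Consequently, under $\P_n$ this
shift of $\xi_1\cdots\xi_n$ is distributed as the code of $\cT_n$, and
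$\P(|\cT|=n)=\P(Z_n=n-1)/n$.

\subsection{Two limit theorems}
The local limit theorem \cite[Theorem VII.1]{Petrov} states that, uniformly
in $k\in d\bbZ$,
\begin{equation}\label{llt}
\P(Z_n=k)=\frac{d}{\sqrt{2\pi s^2n}}
\Bigl(e^{-(k-n)^2/(2s^2n)}+o(1)\Bigr).
\end{equation}
Hence $\P(|\cT|=n)=O(n^{-3/2})$ and $\P(|\cT|>j)=O(j^{-1/2})$.

Next, let $\eta_i=\eta(X_i)$ for a measurable function $\eta$, with
$\E\eta_1^2<\infty$ and $\E(\eta_i\mid X_{i+1})=0$. Then the $\eta_i$ are
orthogonal, and
\begin{equation}\label{mclt}
n^{-1/2}(\eta_1+\dots+\eta_n)\dto N(0,\E\eta_1^2).
\end{equation}
This is the central limit theorem for stationary ergodic martingale
differences \cite{Billingsley}, applied to $\eta_{-1},\eta_{-2},\dots$.

\section{Main results}\label{Smain}

Our purpose is to give a short proof of the following theorem of Cai and
Janson \cite[Theorem 2.1]{CJ}.

\begin{theorem}\label{TLN}
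Suppose that $\E\xi=1$ and $0<\Var\xi<\infty$. There are constants $\mu>0$
and $\sigma^2>0$ such that, as $n\to\infty$,
\begin{equation}\label{clt}
\frac{\log R(\cT_n)-n\mu}{\sqrt n}\dto N(0,\sigma^2),\qquad
\frac{\log S(\cT_n)-n\mu}{\sqrt n}\dto N(0,\sigma^2),
\end{equation}
and
\begin{align}
\E\log R(\cT_n)&=\E\log S(\cT_n)+O(\log n)=n\mu+o(\sqrt n),\label{mean}\\
\Var\log R(\cT_n)&=\Var\log S(\cT_n)+o(n)=n\sigma^2+o(n).\label{var}
\end{align}
\end{theorem}

Wagner \cite{Wagner} observed that $\log(1+R)$ is an additive functional
with a small toll function, and deduced the log-normal law for uniform
labelled trees. Janson \cite[Example 2.4]{Jfringe} obtained the general case,
except for $\sigma^2>0$, from \cite[Theorem 1.5]{Jfringe}. That theorem
requires variance bounds in the conditioned tree, a conditional limit theorem
for tolls of finite support, and a truncation argument. Cai and Janson start
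from it and show $\sigma^2>0$ by resampling small fringe subtrees. For this
they control how the ancestors damp such a change, estimate a second additive
functional, and prove an anti-concentration lemma. Later work on other
functionals \cite{RSW,RR} also combines truncation with resampling.

The proof in Section~\ref{Spf} needs none of these steps. As a function of
the code, $\log(1+R)$ is additive under concatenation up to a deterministic
logarithmic error. We may therefore rotate and cut the code freely, and make
all estimates for an unconditioned i.i.d.\ sequence. A single martingale
approximation then gives both the normal limit and, on comparing two explicit
words, $\sigma^2>0$.

The individual devices are known. The cyclic representation is used in
\cite{Jfringe}, and the martingale approximation is Gordin's \cite{Gordin}.
Passing to a random walk bridge by absolute continuity is standard; see,
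e.g., \cite[Section 6.4]{Kortchemski}. Ruling out zero variance by testing a
telescoping identity on special words is an idea of Janson \cite{Jdeg}, who
applies it to tolls of finite support.

Under a stronger assumption, Cai and Janson also find the moments of
$R(\cT_n)$ and $S(\cT_n)$ themselves. The next statement combines
\cite[Theorems 2.2 and 2.4]{CJ}; their Theorem 2.3 is a reformulation for
simply generated trees.

\begin{theorem}\label{Tmom}
Suppose in addition that $\Phi(y):=\E y^\xi$ has radius of convergence
$r\in(1,\infty]$, and that $\Phi'(y)\to\infty$ as $y\nearrow r$. There are
constants $1<\tau_1<\tau_2<\cdots$ and $\gamma_{m,\ell}>0$ such that, for
fixed integers $m,\ell\ge0$ with $m+\ell\ge1$,
\[
\E\bigl[S(\cT_n)^mR(\cT_n)^\ell\bigr]
=\bigl(1+O(n^{-1})\bigr)\gamma_{m,\ell}\,\tau_{m+\ell}^n .
\]
\end{theorem}

We include a proof in Section~\ref{Smom} for completeness. There the method
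remains that of \cite{CJ}. The saving is that the intermediate value theorem
replaces their case analysis of the possible singularities.

\section{Proof of Theorem~\ref{TLN}}\label{Spf}

In this section, the constants in $O(\cdot)$ are deterministic and depend
only on the distribution of $\xi$, unless they come from a test function.

\begin{proof}[Proof of Theorem~\ref{TLN}]
Following Wagner, put $f(T):=\log(1+1/R(T))$. By \eqref{rec},
$\log(1+R(T))=f(T)+\sum_i\log(1+R(T_i))$. Iterating, and using \eqref{RS},
\begin{equation}\label{add}
\log\bigl(1+R(T)\bigr)=\sum_{v\in T}f(T_v),\qquad 0<f(T)\le\frac1{|T|}.
\end{equation}
Let $\mu:=\E f(\cT)>0$.

\step{Step 1: From trees to words.}
For a finite or infinite sequence $x$, let $g(x):=f(T)$ if $x$ begins with
the code of a tree $T$, and $g(x):=0$ if it begins with no code. If $u$ is a
word of length $j\ge1$ and $y$ is any sequence, then
\begin{equation}\label{key}
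0\le g(uy)-g(u)\le \frac1j\,\mathbf 1\{u\text{ does not begin with a code}\}.
\end{equation}
Indeed, if $u$ begins with a code then $g(uy)=g(u)$. Otherwise $g(u)=0$, and
a code at the beginning of $uy$ must be longer than $j$.

Define
\[
V(x_1\cdots x_n):=\sum_{i=1}^n g(x_i\cdots x_n).
\]
By \eqref{add}, $V$ takes the value $\log(1+R(T))$ on the code of $T$.
Summing \eqref{key} over the suffixes of $u$ shows that, if $uw$ has length
$n\ge2$,
\begin{equation}\label{cut}
0\le V(uw)-V(u)-V(w)\le\sum_{j=1}^n\frac1j=O(\log n).
\end{equation}
In particular $V(wu)=V(uw)+O(\log n)$. By the cycle lemma and \eqref{RS}, we
may thus realize $\cT_n$ under $\P_n$ so that
\begin{equation}\label{couple}
\log R(\cT_n)\text{ and }\log S(\cT_n)\text{ both equal }
V(\xi_1\cdots\xi_n)+O(\log n).
\end{equation}

\step{Step 2: The unconditioned limit.}
Lemma~\ref{Lmart} below provides bounded variables $\Delta_i=\Delta(X_i)$
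with $\E(\Delta_i\mid X_{i+1})=0$ and
$V(\xi_1\cdots\xi_n)-n\mu=\sum_{i=1}^n\Delta_i+O(\log n)$.
We remove from $\Delta_i$ its component along $\xi_i-1$, by setting
\[
a:=s^{-2}\E\bigl[\Delta_1(\xi_1-1)\bigr],\qquad
Y_i:=\Delta_i-a(\xi_i-1),\qquad \sigma^2:=\E Y_1^2 .
\]
Correspondingly, let
\[
U(x_1\cdots x_n):=V(x_1\cdots x_n)-n\mu-a\sum_{i=1}^n(x_i-1),
\qquad U_n:=U(\xi_1\cdots\xi_n).
\]
Then
\begin{equation}\label{UY}
U_n=Y_1+\dots+Y_n+O(\log n).
\end{equation}
The variables $Y_1$ and $\xi_1-1$ are uncorrelated, and \eqref{mclt} applies
to every linear combination of $Y_i$ and $\xi_i-1$. Hence, by the
Cram\'er--Wold device and orthogonality,
\begin{equation}\label{joint}
\Bigl(\frac{U_n}{\sqrt n},\frac{Z_n-n}{\sqrt n}\Bigr)\dto(\sigma N,sN'),
\qquad \frac{\E U_n^2}{n}\to\sigma^2,
\end{equation}
where $N$ and $N'$ are independent standard normal variables.

\step{Step 3: Conditioning.}
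Fix $t\in(0,1)$, let $m:=\lfloor tn\rfloor$, and write $\|\cdot\|$ for the
norm in $L^2(\P_n)$. Lemma~\ref{Lcond} below shows that $U_m/\sqrt n$
converges under $\P_n$ to $\sigma\sqrt t\,N$, in distribution and with its
second moment. By \eqref{cut},
\[
U_n-U_m=U(\xi_{m+1}\cdots\xi_n)+O(\log n).
\]
Since $\xi_1,\dots,\xi_n$ are exchangeable under $\P_n$, the first term on
the right has the same law as $U_{n-m}$. So the same lemma gives
$\|U_n-U_m\|/\sqrt n\to\sigma\sqrt{1-t}$. Therefore, for real $\lambda$,
\begin{align*}
\limsup_{n\to\infty}\bigl|\E_n e^{\mathrm i\lambda U_n/\sqrt n}
-e^{-t\sigma^2\lambda^2/2}\bigr|&\le|\lambda|\,\sigma\sqrt{1-t},\\
\limsup_{n\to\infty}\bigl|\,\|U_n\|/\sqrt n-\sigma\sqrt t\,\bigr|
&\le\sigma\sqrt{1-t}.
\end{align*}
Let $t\nearrow1$. We find that $U_n/\sqrt n$ converges under $\P_n$ to
$N(0,\sigma^2)$, in distribution and with its second moment, and hence also
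with its first. Under $\P_n$ we have $V(\xi_1\cdots\xi_n)-n\mu=U_n-a$, so
\eqref{couple} now yields \eqref{clt}--\eqref{var}.

\step{Step 4: The variance is positive.}
Suppose that $\sigma^2=0$. Then every $Y_i$ vanishes almost surely, so
\eqref{UY} gives
\begin{equation}\label{flat}
U(w)=O(\log n)
\end{equation}
for all words $w$ of length $n\ge2$ with letters in the support of $\xi$.
Take $\ell\ge1$ in this support. Let $B$ be the tree consisting of a root
with $\ell$ leaf children; its code is $\ell\,0^\ell$. Consider the words
\[
w:=(\ell\,0^\ell)^k,\qquad w':=0^{k\ell}\,\ell^k .
\]
The only codes inside $w'$ are the single letters $0$, so
$V(w')=k\ell\log2$. On the other hand, $V(w)=k\ell\log 2+kf(B)$. The two
words have the same length and the same sum, and thus $U(w)-U(w')=kf(B)$.
Since $f(B)>0$, this contradicts \eqref{flat} for large $k$.
\end{proof}

It remains to supply the two lemmas.

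\begin{lemma}\label{Lmart}
There is a bounded measurable function $\Delta$ such that
$\Delta_i:=\Delta(X_i)$ satisfies $\E(\Delta_i\mid X_{i+1})=0$ and
\[
V(\xi_1\cdots\xi_n)-n\mu=\sum_{i=1}^n\Delta_i+O(\log n).
\]
\end{lemma}

\begin{proof}
For $j\ge0$ and a fixed infinite sequence $y$, let
$g_j(y):=\E g(\xi_1\cdots\xi_j\,y)-\mu$. Then $g_0=g-\mu$, and averaging over
$\xi_i$ gives
\begin{equation}\label{avg}
\E\bigl(g_j(X_i)\mid X_{i+1}\bigr)=g_{j+1}(X_{i+1}).
\end{equation}
Since $\mu=\E g(\xi_1\cdots\xi_j\,X_{j+1})$, it follows from \eqref{key}
that, for $j\ge1$,
\[
|g_j(y)|\le \P(|\cT|>j)/j=O(j^{-3/2}).
\]
Hence the series $h:=\sum_{j\ge1}g_j$ converges uniformly, and $h$ is
bounded. Put
\[
\Delta_i:=g(X_i)-\mu+h(X_i)-h(X_{i+1})
=\sum_{j\ge0}\bigl(g_j(X_i)-g_{j+1}(X_{i+1})\bigr).
\]
By \eqref{avg}, $\E(\Delta_i\mid X_{i+1})=0$. The $h$-terms telescope, so
$\sum_{i=1}^n\Delta_i=\sum_{i=1}^n g(X_i)-n\mu+O(1)$. Finally,
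$\sum_{i=1}^n g(X_i)=V(\xi_1\cdots\xi_n)+O(\log n)$ by \eqref{key}.
\end{proof}

\begin{lemma}\label{Lcond}
Let $m=m(n)$ satisfy $m/n\to t\in(0,1)$. If $\varphi$ is continuous and
$\varphi(x)=O(1+x^2)$, then
$\E_n\varphi(U_m/\sqrt n)\to\E\varphi(\sigma\sqrt t\,N)$.
\end{lemma}

\begin{proof}
As $U_m$ depends only on $\xi_1,\dots,\xi_m$,
\[
\E_n\varphi(U_m/\sqrt n)=\E\bigl[\varphi(U_m/\sqrt n)\,q(Z_m)\bigr],
\qquad q(k):=\frac{\P(Z_{n-m}=n-1-k)}{\P(Z_n=n-1)} .
\]
By \eqref{llt}, uniformly in $k\in d\bbZ$,
\[
q(k)=\psi\Bigl(\frac{k-m}{\sqrt n}\Bigr)+o(1),\qquad
\psi(y):=\frac{e^{-y^2/(2(1-t)s^2)}}{\sqrt{1-t}} .
\]
The function $\psi$ is bounded and continuous. By \eqref{joint}, $U_m^2/n$
converges in distribution together with its mean, so it is uniformly
integrable. Hence \eqref{joint} gives
\[
\E_n\varphi(U_m/\sqrt n)\to
\E\varphi(\sigma\sqrt t\,N)\cdot\E\psi(s\sqrt t\,N').
\]
The choice $\varphi=1$ shows that the last factor equals $1$.
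\end{proof}

\begin{remark}
With absolute values in \eqref{key} and \eqref{cut}, Steps 1--3 apply to
$F(T):=\sum_v f(T_v)$ for any real toll function $f(T)=O(1/|T|)$. Moreover,
\eqref{flat} identifies the degenerate cases. Suppose that $\sigma^2=0$.
The words $\ell^k$ give $\mu+a(\ell-1)=0$ for every $\ell\ge1$ in the support
of $\xi$. Powers of the code of a tree $T$ with $\P(\cT=T)>0$ give
$F(T)=\mu|T|-a$. So $F(\cT_n)$ is deterministic, and $f(T)=\mu+a(D-1)=0$
whenever such a tree has root degree $D\ge1$. For this class of tolls, that
answers the question in \cite[Remark 1.7]{Jfringe}; the case of finite
support is \cite[Theorem 1.9]{Jfringe}.
\end{remark}

\section{Moments of the number of subtrees}\label{Smom}

We now prove Theorem~\ref{Tmom}. As in \cite{CJ}, the analytic input is
\cite[Theorem VII.3]{FS}, which we use in the following form.

Let $G(x,w)$ be a power series with non-negative coefficients that is not
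affine in $w$ and has $G(0,w)=0$. Suppose that it converges near a point
$(x_0,w_0)$ with positive coordinates, at which $G=w_0$ and
$\partial G/\partial w=1$. Let $\alpha(x)=\sum_{j\ge1}\alpha_jx^j$ be
analytic at $0$ and solve $\alpha=G(x,\alpha)$, with $\alpha_j\ge0$ for all
$j$ and $\alpha_j>0$ for large $j$. Then $\alpha(x_0)=w_0$, and
$\alpha_j=(1+O(j^{-1}))\lambda j^{-3/2}x_0^{-j}$ for some $\lambda>0$.

For a functional $W$ of trees, write $\gf W(z):=\E[W(\cT)z^{|\cT|}]$, so that
$\E W(\cT_n)=[z^n]\gf W/[z^n]\gf1$. Such a series is $z$ times a series in
$z^d$.

\subsection{Root subtrees}
For $p\ge0$, let $A_p:=\gf{(1+R)^p}$ and $H_p:=\gf{(1+R)^p-R^p}$. These are
analytic at $0$, since $1+R(T)\le2^{|T|}$. By \eqref{rec},
\[
A_p=H_p+z\Phi(A_p).
\]
We construct inductively numbers $1=y_0<y_1<\dots<r$ such that, with
$\rho_p:=1/\Phi'(y_p)$ and some $\lambda_p>0$,
\begin{gather}
y_p=H_p(\rho_p)+\rho_p\Phi(y_p),\label{char}\\
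A_p(\rho_p)=y_p,\qquad
[z^n]A_p=\bigl(1+O(n^{-1})\bigr)\lambda_pn^{-3/2}\rho_p^{-n}.\label{coef}
\end{gather}
Note that then $1=\rho_0>\rho_1>\cdots$.

For $p=0$, \eqref{char} holds because $H_0=0$. Let $p\ge1$. Coefficientwise
we have $H_p\le pA_{p-1}$, so $H_p$ converges at $\rho_{p-1}$. The function
\[
y\mapsto y-\frac{\Phi(y)}{\Phi'(y)}-H_p\Bigl(\frac1{\Phi'(y)}\Bigr)
\]
is therefore continuous on $[y_{p-1},r)$. Its value at $y_{p-1}$ is
$H_{p-1}(\rho_{p-1})-H_p(\rho_{p-1})<0$. It is positive near $r$, because the
last term tends to $0$, while $y-\Phi(y)/\Phi'(y)$ vanishes at $1$ and has
derivative $\Phi\Phi''/(\Phi')^2>0$. So it has a zero $y_p\in(y_{p-1},r)$,
which is \eqref{char}.

To deduce \eqref{coef} for any $p\ge0$, write $A_p(z)=z(c+\alpha(z^d))$ with
$c:=2^p\Phi(0)$. Then $\alpha=G(x,\alpha)$, where
\[
G(z^d,w):=H_p(z)/z+\Phi\bigl(z(c+w)\bigr)-c .
\]
We have $G(0,w)=0$, since $[z]H_p=(2^p-1)\Phi(0)$. Take $x_0:=\rho_p^d$ and
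$w_0:=y_p/\rho_p-c$; the latter is positive by \eqref{char}. The series $G$
converges near $(x_0,w_0)$, as $y_p<r$ and $H_p$ converges beyond $\rho_p$.
At that point $G=w_0$ by \eqref{char}, and
$\partial G/\partial w=\rho_p\Phi'(y_p)=1$. The quoted theorem gives
\eqref{coef}.

The coefficients of $H_p$ are exponentially smaller than those of $A_p$, so
$\gf{R^p}=A_p-H_p$ has the same coefficient asymptotics as $A_p$. This proves
the case $m=0$ of Theorem~\ref{Tmom}, with $\tau_p:=1/\rho_p$.

\subsection{General subtrees}
What follows is a condensed form of the argument in \cite[Section 5]{CJ}.
Fix $p=m+\ell\ge1$. Let $\cA$ be the ring of power series that converge for
$|z|<\rho_{p-1}$, and write $\equiv$ when two series differ by an element of
$\cA$. By \eqref{RS} and \eqref{coef}, $\gf{S^iR^j}\in\cA$ if $i+j<p$.

Put $B_k:=\gf{(S-R)^kR^{p-k}}$, and let $1\le k\le p$. By \eqref{rec},
$(S-R)^k=(\sum_iS(T_i))^k$. Expand this power, and group the terms according
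to which of the $k$ factors come from the same branch. This gives
\[
B_k=z\sum_\pi\Phi^{(|\pi|)}(A_{p-k})\prod_{b\in\pi}\gf{S^{|b|}(1+R)^{p-k}},
\]
summed over the partitions $\pi$ of $\{1,\dots,k\}$ into blocks $b$. For
$|z|<\rho_{p-1}$ we have $|A_{p-k}(z)|<y_{p-k}<r$. Thus every factor above
lies in $\cA$, except for
$\gf{S^k(1+R)^{p-k}}\equiv\sum_{j=0}^k\binom kjB_j$.
In the same disc, $K:=z\Phi'(A_{p-k})$ satisfies
$|K|<\rho_{p-k}\Phi'(y_{p-k})=1$. Hence
\[
B_k\equiv K\sum_{j=0}^k\binom kjB_j,\qquad\text{and so}\qquad
B_k\equiv\frac{K}{1-K}\sum_{j=0}^{k-1}\binom kjB_j .
\]
By induction, $B_k\equiv\phi_kB_0$, where $\phi_0=1$ and each
$\phi_k\in\cA$ is a series in $z^d$ with non-negative coefficients. It
follows that $\gf{S^mR^\ell}\equiv\phi\,\gf{R^p}$, with
$\phi:=\sum_{k=0}^m\binom mk\phi_k$ and $\phi(\rho_p)\ge1$.

Since $\phi$ converges beyond $\rho_p$, the terms with $j>n/2$ in
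$\sum_j[z^j]\phi\cdot[z^{n-j}]\gf{R^p}$ are exponentially negligible. In the
other terms, $(n-j)^{-3/2}=n^{-3/2}(1+O(j/n))$. Therefore
\[
[z^n]\gf{S^mR^\ell}
=\bigl(1+O(n^{-1})\bigr)\phi(\rho_p)\lambda_pn^{-3/2}\rho_p^{-n}.
\]
Dividing by $[z^n]A_0$ proves Theorem~\ref{Tmom}, with
$\gamma_{m,\ell}=\phi(\rho_p)\lambda_p/\lambda_0$. \qed

\end{document}
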